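\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}

\title[Unique continuation for $\bar\partial$ with $L^{2n,4n}$ potentials]
{Unique continuation for $\bar\partial$ with Lorentz potentials: the sharp class $L^{2n,4n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal Lorentz space for strong unique continuation for the Cauchy--Riemann operator in $\C^n$, $n\ge2$. Let $u\in W^{1,1}_{\loc}(\Omega;\C^N)$ satisfy
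\[
|\bar\partial u|\le V|u|\quad\text{a.e. on a domain }\Omega\subset\C^n
\]
with $V\in L^{2n,4n}_{\loc}(\Omega)$. We prove that $u\equiv0$ if $u$ vanishes to infinite order at a point. The previous result required $V\in L^{2n}_{\loc}=L^{2n,2n}_{\loc}$. The index $4n$ cannot be increased: there is a nontrivial smooth flat solution with values in $\C^2$ whose potential lies in $L^{2n,q}$ for every $q>4n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential inequality has the strong unique continuation property (SUCP) if none of its nontrivial solutions vanishes to infinite order at a point. For $|\Delta u|\le V|u|$ in $\R^d$, $d\ge3$, Jerison and Kenig \cite{JK} proved SUCP for $V\in L^{d/2}_{\loc}$. In an appendix to their paper, Stein enlarged this class to potentials whose $L^{d/2,\infty}$ norm is locally small. We ask how far the corresponding enlargement can go for $\bar\partial$, and find that for systems in several variables it stops at a finite Lorentz index.

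Let $\Omega\subset\C^n$ be a domain containing the origin, and let $u:\Omega\to\C^N$ satisfy
\begin{equation}\label{eq:main}
|\bar\partial u|\le V|u|\quad\text{a.e. on }\Omega ,
\end{equation}
where $V\ge0$ is measurable and $|\bar\partial u|^2=\sum_{j,k}|\partial u_k/\partial\bar z_j|^2$. We call $u$ \emph{flat} at the origin if
\[
\lim_{r\to0}r^{-m}\int_{|z|<r}|u|\,dz=0\qquad\text{for every }m>0 .
\]
Here $dz$ is Lebesgue measure. Flatness in the $L^2$ sense implies flatness in this sense. The Lorentz space $L^{p,q}$ is defined by the finiteness of
\[
\int_0^\infty\bigl(\lambda^p\,|\{V>\lambda\}|\bigr)^{q/p}\,\frac{d\lambda}{\lambda},
\]
and $L^{p,\infty}$ by that of $\sup_\lambda\lambda^p|\{V>\lambda\}|$. These spaces increase strictly with $q$, and $L^{p,p}=L^p$.

Bell and Lempert \cite{BL} treated \eqref{eq:main} with a constant potential. For $W^{1,2}_{\loc}$ solutions and $V\in L^2_{\loc}$, Pan and Zhang \cite{PZ1} proved SUCP when $n=1$, and unique continuation from open sets for all $n$. Tang and He \cite{TH} recently extended the planar theorem to $W^{1,p}_{\loc}$ solutions, $p>1$. In higher dimensions the function $e^{-|z|^{-\varepsilon}}$ shows that SUCP fails for $L^p$ potentials with $p<2n$. Shi \cite{Shi} proved SUCP for large $p$, and asked whether it holds for $V\in L^{2n}_{\loc}$ and $u\in W^{1,4n/(2n+1)}_{\loc}$. Pan and Zhang \cite{PZ2,PZ3} settled the case $p>2n$, and the case $p=2n$ for $u\in W^{1,2n+\varepsilon}_{\loc}$ if $N=1$ or $n=2$. They also proved SUCP for $V=\kappa/|z|$ if $N=1$ or $\kappa<1/4$. The closest result to ours is that of Shao, Shi and Wu \cite{SSW}, who proved SUCP for $V\in L^{2n}_{\loc}$ and $u\in W^{1,2}_{\loc}$, for all $n$ and $N$.

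Our main theorem doubles the second Lorentz index and lowers the regularity of $u$.

\begin{theorem}\label{t:main}
Let $n\ge2$ and $N\ge1$. Suppose that $u\in W^{1,1}_{\loc}(\Omega;\C^N)$ satisfies \eqref{eq:main} with $V\in L^{2n,4n}_{\loc}(\Omega)$. If $u$ is flat at the origin, then $u\equiv0$ on $\Omega$.
\end{theorem}

In particular, for $n\ge2$ Shi's question has a positive answer with the regularity he proposed. The index $4n$ is optimal.

\begin{theorem}\label{t:counter}
Let $n\ge2$. There is a map $u\in C^\infty(\C^n;\C^2)$, nonzero almost everywhere, all of whose derivatives vanish at the origin, such that
\[
\frac{|\bar\partial u|}{|u|}\in L^{2n,q}(\C^n)\qquad\text{for every }q>4n .
\]
\end{theorem}

The $L^{2n,\infty}$ norm of this potential on a ball tends to zero with the radius. So Stein's theorem has no analogue for \eqref{eq:main} when $n,N\ge2$.

Theorem~\ref{t:main} will follow from a statement in which only $L^2$ averages of $V$ appear. Write $z=e^{-t}\zeta$, with $\zeta$ in the unit sphere $S\subset\C^n$, and let $\mu$ be the rotation invariant probability measure on $S$. For $\kappa\ge0$ and large integers $k$, put
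\begin{equation}\label{eq:ak}
U=|z|V,\qquad a_k=\int_k^{k+1}\!\!\int_S(U-\kappa)_+^2\,d\mu\,dt .
\end{equation}

\begin{theorem}\label{t:dyadic}
Let $n,N\ge1$ and $0\le\kappa<1/4$. Suppose that $u\in W^{1,2}_{\loc}(\Omega\setminus\{0\};\C^N)$ satisfies \eqref{eq:main} with $V\in L^2_{\loc}(\Omega\setminus\{0\})$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\sum_ka_k^2<\infty$, or more generally
\begin{equation}\label{eq:weak}
\liminf_{\lambda\downarrow0}\ \lambda\sum_k(a_k-\lambda)_+<\varepsilon_0,
\end{equation}
where $\varepsilon_0>0$ is a constant depending only on $n$ and $\kappa$.
\item[(b)] $N=1$ and $\int_{t_*}^T\int_SU\,d\mu\,dt=O(T)$ as $T\to\infty$, for some $t_*$.
\end{enumerate}
Then either $u\equiv0$, or there is $C<\infty$ such that
\begin{equation}\label{eq:lower}
\int_S\log|u(r\zeta)|\,d\mu(\zeta)\ge-C\log\frac1r\qquad\text{for a.e. small }r>0 .
\end{equation}
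In the second case $u$ is not flat at the origin.
\end{theorem}

Square summability implies \eqref{eq:weak} by dominated convergence, because $\lambda(a-\lambda)_+\le a^2/4$. When $\kappa>0$, the hypotheses of both theorems of \cite{SSW} imply $\sum a_k<\infty$, and the potential $\kappa/|z|$ has $a_k=0$. Thus Theorem~\ref{t:dyadic} contains these results, including the case $n=1$. The constant $1/4$ is that of \cite{PZ2}. According to \cite[Remark~2.2]{PZ4}, Chen, Fan and Tang have shown that it is the threshold for the potentials $\kappa/|z|$.

Together, the three theorems settle the whole Lorentz scale.

\begin{corollary}\label{c:class}
Let $n\ge2$, $N\ge1$ and $1\le q\le\infty$. Then SUCP holds for $W^{1,2}_{\loc}$ solutions of \eqref{eq:main}, for all $V\in L^{2n,q}_{\loc}$, if and only if $N=1$ or $q\le4n$.
\end{corollary}

The proofs in \cite{PZ2,PZ3,SSW} restrict $u$ to complex lines through the origin and treat each line separately. Our proof uses an interaction between different lines. To each circle $\{e^{i\theta}z\}$ we attach a real number $\nu$, which is the winding number when $u$ is scalar and has no zeros. It serves as a frequency function, in the spirit of \cite{GL}; winding numbers were used for scalar solutions in \cite{PZ4}. A flat solution must have unbounded average frequency. Near a half-integer, however, $\nu$ decreases towards the origin unless $U$ exceeds $\kappa$. This follows from the isoholonomic inequality for closed curves in projective space \cite{HS}.

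When the average frequency is about $m$, the map $[u]$ to projective space has energy $O(m)$ in the directions transverse to the circles. By the Poincar\'e inequality, a proportion $c/m$ of the circles must then be near a half-integer while the average passes from $m$ to $m+1$. Hence only annuli with $a_k\ge c/m$ help in this passage. Its cost in $\sum a_k^2$ is about $1/m$, and $\sum1/m$ diverges.

The counterexample shows that this count is correct up to a factor $m^\varepsilon$. Like the examples in \cite{AB,PW,W}, it joins homogeneous solutions of increasing degree across annuli. Its building blocks are concentrated holomorphic polynomials, which were used in \cite[Appendix~A]{SSW} to disprove a Carleman estimate. We arrange them in a tree and raise their degrees one at a time.

Section~\ref{s:dyadic} proves Theorem~\ref{t:dyadic}, and Section~\ref{s:main} deduces Theorem~\ref{t:main}. Section~\ref{s:counter} constructs the counterexample and proves Corollary~\ref{c:class}. Appendix~\ref{s:app} proves the form of the isoholonomic inequality that we need.

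\section{Strong unique continuation under a dyadic condition}\label{s:dyadic}

We write $\langle a,b\rangle=\sum a_j\bar b_j$, and $J$ denotes the complex structure of $\C^n$.

\subsection{The basic identities}

Let $u\in W^{1,2}_{\loc}(\Omega';\C^N)$ satisfy \eqref{eq:main} on a domain $\Omega'$, with $V\in L^2_{\loc}(\Omega')$. To avoid the zeros of $u$, take $\delta\in\{1,\frac12,\frac13,\dots\}$ and set
\[
v=(u,\delta)\in\C^{N+1},\qquad \varphi=\log|v|,\qquad h=\frac v{|v|}.
\]
Both $\varphi$ and $h$ belong to $W^{1,2}_{\loc}$. For a real vector field $X$, define
\[
\alpha(X)=\im\langle Xh,h\rangle,\qquad \nabla_Xh=Xh-i\alpha(X)h .
\]
Thus $\alpha$ is a real one-form, and $\nabla_Xh$ is the component of $Xh$ orthogonal to $h$. Define also
\[
\beta(X)=\frac{\re\langle(X+iJX)v,v\rangle}{|v|^2},\qquad
\gamma(X)=\nabla_Xh+i\nabla_{JX}h .
\]

\begin{lemma}\label{l:ident}
Almost everywhere,
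\begin{equation}\label{eq:CR}
X\varphi=\alpha(JX)+\beta(X),\qquad |\beta(X)|\le2|X|V,\qquad|\gamma(X)|\le2|X|V .
\end{equation}
If $N=1$, then
\begin{equation}\label{eq:scalar}
|\gamma(X)|\le2|X|V\,\frac{\delta|u|}{|u|^2+\delta^2}.
\end{equation}
The distribution $d\alpha$ is locally integrable, and
\begin{align}
d\alpha(X,X')&=2\im\langle\nabla_{X'}h,\nabla_Xh\rangle,\label{eq:curv}\\
d\alpha(X,JX)&=|\nabla_Xh|^2+|\nabla_{JX}h|^2-|\gamma(X)|^2.\label{eq:pos}
\end{align}
\end{lemma}

\begin{proof}
If $X=\sum(c_j\partial_{z_j}+\bar c_j\partial_{\bar z_j})$, then $|X|=|c|$ and $X+iJX=2\sum\bar c_j\partial_{\bar z_j}$. Hence $|(X+iJX)v|\le2|X|V|u|$. From $Xv/|v|=(X\varphi+i\alpha(X))h+\nabla_Xh$ we get the orthogonal decomposition
\[
\frac{(X+iJX)v}{|v|}=\bigl(X\varphi-\alpha(JX)+i\,JX\varphi+i\alpha(X)\bigr)h+\gamma(X).
\]
This gives \eqref{eq:CR}. If $N=1$, the component of a vector $(y,0)\in\C^2$ orthogonal to $v$ has length $|y|\delta/|v|$, which gives \eqref{eq:scalar}.

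For a smooth map $g$, the exterior derivative of $\im\langle dg,g\rangle$ takes the value $2\im\langle X'g,Xg\rangle$ on $(X,X')$. By approximation the same holds for $g\in W^{1,2}_{\loc}$. Take $g=h$. The components of $Xh$ and $X'h$ along $h$ have a real inner product, so \eqref{eq:curv} follows. Expanding $|\gamma(X)|^2$ then gives \eqref{eq:pos}.
\end{proof}

Write $z_j=x_j+iy_j$. By \eqref{eq:CR},
\[
\partial_{x_j}\varphi=\alpha(\partial_{y_j})+\beta(\partial_{x_j}),\qquad
\partial_{y_j}\varphi=-\alpha(\partial_{x_j})+\beta(\partial_{y_j}).
\]
We differentiate and use \eqref{eq:pos} to obtain, in the sense of distributions,
\begin{equation}\label{eq:planar}
(\partial_{x_j}^2+\partial_{y_j}^2)\varphi\ge\partial_{x_j}\beta(\partial_{x_j})+\partial_{y_j}\beta(\partial_{y_j})-4V^2,\qquad1\le j\le n .
\end{equation}
Let $B\Subset\Omega'$ be a ball, and let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^{2n}$. Summing \eqref{eq:planar} over $j$ shows that $\varphi-\Gamma*(\operatorname{div}(\one_B\beta)-4n\one_BV^2)$ is subharmonic in $B$. The convolution is bounded in absolute value by
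\[
H=2|\nabla\Gamma|*(\one_BV)+4n|\Gamma|*(\one_BV^2)\in L^1(B),
\]
which does not depend on $\delta$. Therefore, for a.e. $x\in B$ and all balls $B(x,r)\subset B$,
\begin{equation}\label{eq:mean}
\varphi(x)\le H(x)+\frac1{|B(x,r)|}\int_{B(x,r)}(\varphi+H)\,dz .
\end{equation}

\begin{lemma}\label{l:log}
Either $u\equiv0$ on $\Omega'$, or $\log|u|\in L^1_{\loc}(\Omega')$.
\end{lemma}

\begin{proof}
Let $B=B(x_0,3r)\Subset\Omega'$, and suppose that $u$ does not vanish a.e. on $B(x_0,r)$. Choose $x\in B(x_0,r)$ such that $u(x)\ne0$, $H(x)<\infty$, and \eqref{eq:mean} holds for every $\delta$. Letting $\delta\downarrow0$ shows that $\log|u|$ is integrable on $B(x,2r)\supset B(x_0,r)$. So every point has a neighborhood on which either $u=0$ a.e. or $\log|u|$ is integrable. These alternatives define two disjoint open sets, and $\Omega'$ is connected.
\end{proof}

\subsection{The frequency on circles}

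Now let $\Omega'=\Omega\setminus\{0\}$, and assume that $\Omega$ contains the closed unit ball. We use the coordinates $(t,\zeta)\in(0,\infty)\times S$. Let $R$ be the generator of the rotations $z\mapsto e^{i\theta}z$, so that $J\partial_t=-R$.

Near any circle in $S$, choose a rotation invariant orthonormal frame
\[
X_1,JX_1,\dots,X_{n-1},JX_{n-1}
\]
of the complex tangent space of $S$, and extend it independently of $t$. As vector fields on $\C^n$, these fields, $R$ and $\partial_t$ all have length $|z|$. The quantity
\[
|\nabla^Hh|^2=\sum_{j=1}^{n-1}\bigl(|\nabla_{X_j}h|^2+|\nabla_{JX_j}h|^2\bigr)
\]
does not depend on the frame. It is zero if $n=1$.

Let $[g](z)=\frac1{2\pi}\int_0^{2\pi}g(e^{i\theta}z)\,d\theta$ denote the mean over a circle. Define
\[
\nu=[\alpha(R)],\qquad\sigma=\bigl[|\nabla_Rh|^2\bigr]^{1/2},
\]
and
\[
\Phi(t)=\int_S\varphi\,d\mu,\qquad F(t)=\int_S\nu\,d\mu,\qquad\mathcal E(t)=\int_S|\nabla^Hh|^2\,d\mu .
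\]
All of these depend on $\delta$. We write $d_S$ for the differential along $S$.

\begin{proposition}\label{p:freq}
The function $\nu$ belongs to $W^{1,1}_{\loc}((0,\infty)\times S)$. Almost everywhere,
\begin{align}
\sigma^2&\ge\tfrac14-\dist(\nu,\Z+\tfrac12)^2,\label{eq:gap}\\
\partial_t\nu&\le-2\sigma^2+2\sigma\bigl[|\gamma(\partial_t)|^2\bigr]^{1/2},\label{eq:dt}\\
|d_S\nu|&\le2\sigma\bigl[|\nabla^Hh|^2\bigr]^{1/2}.\label{eq:ds}
\end{align}
For almost every $t$,
\begin{align}
\mathcal E(t)&\le2(n-1)F(t)+4(n-1)\int_SU^2\,d\mu,\label{eq:energy}\\
|\Phi'(t)+F(t)|&\le2\int_SU\,d\mu.\label{eq:slope}
\end{align}
\end{proposition}

\begin{proof}
The restriction of $h$ to almost every circle is in $W^{1,2}$, so \eqref{eq:gap} is Lemma~\ref{l:iso} of the appendix.

Let $\tilde\alpha$ be the average of $\alpha$ over the rotations. Its Lie derivative along $R$ vanishes, and $\tilde\alpha(R)=\nu$. Cartan's formula gives $d\nu=-\iota_R\,d\tilde\alpha$, which is locally integrable. For every rotation invariant field $X$, \eqref{eq:curv} therefore gives
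\[
X\nu=[d\alpha(X,R)]=2\bigl[\im\langle\nabla_Rh,\nabla_Xh\rangle\bigr].
\]
Since $\nabla_{\partial_t}h=i\nabla_Rh+\gamma(\partial_t)$, the choice $X=\partial_t$ yields \eqref{eq:dt}. The choices $X=X_j,JX_j$, together with $R\nu=0$, yield \eqref{eq:ds}.

Inequality \eqref{eq:energy} is trivial for $n=1$, so let $n\ge2$. For almost every $t$ the map $h(t,\cdot)$ is in $W^{1,2}(S)$, and \eqref{eq:curv} holds on $S$. Let $\vartheta=\im\langle d\zeta,\zeta\rangle$ be the contact form of $S$. It satisfies $\vartheta(R)=1$, $\iota_Rd\vartheta=0$ and $d\vartheta(X_j,JX_j)=2$. The form $\Theta=\vartheta\wedge(d\vartheta)^{n-1}$ is a constant multiple of the volume form, and
\[
d\alpha\wedge\vartheta\wedge(d\vartheta)^{n-2}=\frac1{2(n-1)}\sum_jd\alpha(X_j,JX_j)\,\Theta,\qquad
\alpha\wedge(d\vartheta)^{n-1}=\alpha(R)\,\Theta .
\]
These two forms differ by $d(\alpha\wedge\vartheta\wedge(d\vartheta)^{n-2})$. By Stokes' theorem,
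\[
\int_S\sum_jd\alpha(X_j,JX_j)\,d\mu=2(n-1)F(t).
\]
Now \eqref{eq:energy} follows from \eqref{eq:pos} and $|\gamma(X_j)|\le2U$.

Finally, \eqref{eq:CR} gives $|\partial_t\varphi+\alpha(R)|\le2U$. Integration over $S$ proves \eqref{eq:slope}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:dyadic}}

\begin{proof}
A dilation by a power of $e$ shifts the sequence $(a_k)$, and finitely many terms do not affect \eqref{eq:weak}. So we may assume that $\Omega$ contains the closed unit ball and that $k$ runs over $0,1,2,\dots$. Assume $u\not\equiv0$. By Lemma~\ref{l:log},
\[
\Phi_0(t):=\int_S\log|u(e^{-t}\zeta)|\,d\mu(\zeta)
\]
is finite for almost every $t$. Moreover $\Phi\downarrow\Phi_0$ almost everywhere as $\delta\downarrow0$. We use the locally absolutely continuous representatives of $\Phi$ and $F$.

\medskip
\emph{Step 1: An initial bound.}
Fix $0<s<s'<1$ outside the exceptional null sets for all the values of $\delta$. By \eqref{eq:slope},
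\[
\int_s^{s'}F\,dt\le\Phi(s)\big|_{\delta=1}-\Phi_0(s')+2\int_0^1\!\!\int_SU\,d\mu\,dt .
\]
Hence there are an integer $m_0\ge0$, independent of $\delta$, and a point $t_0=t_0(\delta)\in(s,s')$ such that
\begin{equation}\label{eq:init}
F(t_0)\le m_0-1 .
\end{equation}

\medskip
\emph{Step 2: A differential inequality for the rounded frequency.}
In this step all constants depend only on $n$ and $\kappa$. Fix $\sigma_0\in(2\kappa,\frac12)$, and put
\[
\eta=(\tfrac14-\sigma_0^2)^{1/2},\qquad\Sigma=\{x\in\R:\dist(x,\Z+\tfrac12)<\eta\}.
\]
Let $f$ be the piecewise linear function with $f(0)=0$ and $f'=(2\eta)^{-1}\one_\Sigma$. It takes integer values outside $\Sigma$, and $|f(x)-x|\le1$. Set $E_t=\{\zeta:\nu(t,\zeta)\in\Sigma\}$ and
\[
Y(t)=\int_Sf(\nu)\,d\mu,\qquad Z(t)=\int_{E_t}\sigma^2\,d\mu,\qquad\omega(t)=\int_S(U-\kappa)_+^2\,d\mu .
\]
Then $Y$ is locally absolutely continuous and $|Y-F|\le1$. By \eqref{eq:gap}, $\sigma\ge\sigma_0$ a.e. on $E_t$, so $\mu(E_t)\le CZ(t)$.

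Let $W=[(U-\kappa)_+^2]^{1/2}$ and $c_0=1-2\kappa/\sigma_0>0$. Since $|\gamma(\partial_t)|\le2U$, inequality \eqref{eq:dt} gives, on $E_t$,
\[
\partial_t\nu\le-2\sigma^2+4\kappa\sigma+4\sigma W\le-2c_0\sigma^2+4\sigma W\le-c_0\sigma^2+\frac4{c_0}W^2 .
\]
Multiplying by $f'(\nu)$ and integrating over $S$, we get
\begin{equation}\label{eq:Y1}
Y'\le C\omega-cZ .
\end{equation}

We now bound $Z$ from below. Outside $E_t$ the function $f(\nu)$ is integer valued, so $|f(\nu)-Y|\ge\dist(Y,\Z)$ there. We apply the $L^1$ Poincar\'e inequality on $S$, then \eqref{eq:ds} and the Cauchy--Schwarz inequality:
\begin{align*}
\dist(Y,\Z)&\le\int_S|f(\nu)-Y|\,d\mu+\mu(E_t)\\
&\le C\int_{E_t}|d_S\nu|\,d\mu+\mu(E_t)^{1/2}
\le CZ^{1/2}\mathcal E^{1/2}+CZ^{1/2}.
\end{align*}
By \eqref{eq:energy}, $\mathcal E\le C(1+|Y|+\omega)$. Consequently
\[
Z\ge c\,\frac{\dist(Y,\Z)^2}{1+|Y|+\omega}.
\]
Insert this in \eqref{eq:Y1}, and note that $1/(m+\omega)\ge1/m-\omega$ for $m\ge1$. We obtain constants $c_1,C_1>0$ such that, for every integer $m\ge1$,
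\begin{equation}\label{eq:Y2}
Y'\le C_1\Bigl(\omega-\frac{c_1}m\Bigr)\quad\text{a.e. on }\{t:\ 0\le Y\le m,\ \dist(Y,\Z)\ge\tfrac14\}.
\end{equation}
We define $\varepsilon_0=c_1/(4C_1)$.

\medskip
\emph{Step 3: The frequency is bounded in case \textup{(a)}.}
By \eqref{eq:weak} there are arbitrarily small $\lambda>0$ with
\begin{equation}\label{eq:lam}
\sum_k(a_k-\lambda)_+<\varepsilon_0/\lambda .
\end{equation}
Fix one for which $m=\lfloor c_1/\lambda\rfloor$ satisfies
\begin{equation}\label{eq:m}
\frac{m-m_0}2>\frac{m+1}4+2C_1c_1 .
\end{equation}
Neither $\lambda$ nor $m$ depends on $\delta$. We claim that $Y<m$ on $[t_0,\infty)$.

Suppose not. By \eqref{eq:init}, $Y(t_0)\le m_0$. Hence for each integer $j$ with $m_0\le j<m$ there is an interval $I_j$ on which $Y$ passes from $j+\frac14$ to $j+\frac34$ while staying between these values. The $I_j$ are disjoint. Let $I$ be their union. Since $\lambda\le c_1/m$, \eqref{eq:Y2} gives
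\[
\frac{m-m_0}2\le C_1\int_I(\omega-\lambda)\,dt .
\]
If $(k,k+1)\subset I$, this interval contributes $a_k-\lambda$ to the integral. Any other interval $(k,k+1)$ that meets $I$ contains an endpoint of some $I_j$. There are at most $2m$ of these, and each contributes at most $a_k\le(a_k-\lambda)_++\lambda$. Using \eqref{eq:lam} and $1/\lambda<(m+1)/c_1$, we find
\[
\frac{m-m_0}2\le C_1\sum_k(a_k-\lambda)_++2C_1m\lambda\le\frac{m+1}4+2C_1c_1 .
\]
This contradicts \eqref{eq:m}. Thus $F\le m+1$ on $[t_0,\infty)$, for every $\delta$.

By \eqref{eq:lam} the sequence $(a_k)$ is bounded. Therefore $\int_0^T\int_SU\,d\mu\,dt=O(T)$ in case (a) also.

\medskip
\emph{Step 4: The frequency is bounded in case \textup{(b)}.}
By \eqref{eq:dt} and \eqref{eq:scalar},
\[
F'\le\frac12\int_S|\gamma(\partial_t)|^2\,d\mu\le2\int_SU^2\Bigl(\frac{\delta|u|}{|u|^2+\delta^2}\Bigr)^2d\mu .
\]
By dominated convergence, the right side tends to zero in $L^1(0,T)$ as $\delta\downarrow0$, for each $T$. So, given $T$, we have $F\le m_0$ on $[t_0,T]$ for all small $\delta$.

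\medskip
\emph{Step 5: The lower bound.}
In both cases there is a number $m'\ge0$ such that, for each $T\ge1$, we have $F\le m'$ on $[s',T]$ for all small $\delta$. Integrate \eqref{eq:slope} over $[s',T]$ and let $\delta\downarrow0$. For almost every $T\ge1$ we get
\[
\Phi_0(T)\ge\Phi_0(s')-m'T-2\int_0^T\!\!\int_SU\,d\mu\,dt\ge-CT .
\]
This is \eqref{eq:lower}. By Jensen's inequality, $\int_S|u(r\zeta)|\,d\mu\ge r^C$ for almost every small $r$. Hence $\int_{|z|<r}|u|\,dz\ge c\,r^{C+2n}$, and $u$ is not flat.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first improve the regularity of $u$. We use the following fact about Riesz potentials \cite[Lemma~7.20]{GT}. Let $B\subset\R^d$ be a ball and $0<j<d$. Suppose that $g\ge0$ satisfies $\int_{B\cap B(x,r)}g\le Ar^{d-j}$ for all $x$ and $r$. Then
\begin{equation}\label{eq:GT}
\exp\Bigl(\frac cA\int_B\frac{g(y)}{|x-y|^{d-j}}\,dy\Bigr)\in L^1(B),\qquad\text{where }c=c(d,j)>0 .
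\end{equation}

\begin{lemma}\label{l:reg}
Let $n\ge2$ and $q<\infty$. If $u\in W^{1,1}_{\loc}(\Omega;\C^N)$ satisfies \eqref{eq:main} with $V\in L^{2n,q}_{\loc}(\Omega)$, then $u\in W^{1,2}_{\loc}(\Omega;\C^N)$.
\end{lemma}

\begin{proof}
Since $3<2n$, we have $V\in L^3_{\loc}$. On almost every complex line parallel to a coordinate axis, $u$ restricts to a planar solution of \eqref{eq:main} of class $W^{1,1}_{\loc}\subset L^2_{\loc}$, with an $L^3_{\loc}$ potential. H\"older's inequality and elliptic regularity place this restriction successively in $W^{1,6/5}_{\loc}\subset L^3_{\loc}$, in $W^{1,3/2}_{\loc}\subset L^6_{\loc}$, and in $W^{1,2}_{\loc}$.

Take $\delta=1$. Then \eqref{eq:planar} holds on almost every line parallel to the $z_j$-axis. Since $\varphi\in L^1_{\loc}(\Omega)$ and $|\beta|\le2V$, Fubini's theorem shows that \eqref{eq:planar} holds in $\Omega$. So \eqref{eq:mean} holds in every ball $B\Subset\Omega$. It follows that $|u|\le Ce^H$ a.e. on the concentric ball $\frac12B$.

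Let $\varepsilon$ be the $L^{2n,\infty}$ norm of $\one_BV$. Then
\[
\int_{B\cap B(x,r)}V^j\,dz\le C\varepsilon^jr^{2n-j},\qquad j=1,2 .
\]
Because $q<\infty$, we have $\varepsilon\to0$ as $B$ shrinks to its center. Apply \eqref{eq:GT} to $V$ with $j=1$ and to $V^2$ with $j=2$. This shows that $e^{6H}\in L^1(B)$ when $B$ is small. Thus $u\in L^6_{\loc}(\Omega)$, so $\bar\partial u\in L^2_{\loc}(\Omega)$. By ellipticity, $u\in W^{1,2}_{\loc}(\Omega)$.
\end{proof}

Let $A_k=\{e^{-k-1}<|z|\le e^{-k}\}$. Lebesgue measure on $A_k$ is comparable to $e^{-2nk}\,d\mu\,dt$. For a potential $V$, put
\begin{equation}\label{eq:yj}
y_j=e^{2nj}\,\bigl|\{z:|z|\le1,\ V(z)>e^j\}\bigr|,\qquad j\in\Z .
\end{equation}
For $q<\infty$, $V$ belongs to $L^{2n,q}$ of the unit ball exactly when $(y_j)\in\ell^{q/2n}(\Z)$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\Omega$ contains the closed unit ball. We have $V\in L^2_{\loc}(\Omega)$, and $u\in W^{1,2}_{\loc}(\Omega)$ by Lemma~\ref{l:reg}. Take $\kappa=1/8$. If $U>\kappa$ at a point of $A_k$, then $V>e^{k-3}$ there. Hence
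\[
a_k\le Ce^{(2n-2)k}\int_{A_k\cap\{V>e^{k-3}\}}V^2\,dz\le C\sum_{j\ge k-3}e^{-(2n-2)(j-k)}y_j .
\]
The hypothesis $V\in L^{2n,4n}_{\loc}$ gives $(y_j)\in\ell^2$. Since $n\ge2$, Young's inequality gives $(a_k)\in\ell^2$. As $u$ is flat, Theorem~\ref{t:dyadic}(a) shows that $u\equiv0$.
\end{proof}

\section{Failure of unique continuation for \texorpdfstring{$q>4n$}{q>4n}}\label{s:counter}

Throughout this section $n\ge2$. For a smooth map $w:\C^n\setminus\{0\}\to\C^2$ that is nonzero almost everywhere, put
\[
U_w=\frac{|z|\,|\bar\partial w|}{|w|},\qquad
b_k(w)=\int_k^{k+1}\!\!\int_S\bigl(U_w^{2n-1}+U_w^{2n+1}\bigr)\,d\mu\,dt .
\]
We shall construct a flat $u$ with $\sum_kb_k(u)^s<\infty$ for every $s>2$.

\subsection{Passing from one polynomial to another}

For nonzero holomorphic polynomials $f_0,f_1$ on $\C^n$, let
\[
Q(f_0,f_1)=\frac{|f_1-f_0|}{\min(|f_0|,|f_1|)}.
\]
A second component allows us to pass from $f_0$ to $f_1$ with a potential bounded by an arbitrarily small power of $Q$.

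\begin{lemma}\label{l:switch}
Let $M\ge2$ be an integer, $\Lambda\ge1$ and $t_0\in\R$. There is a map $w\in C^\infty(\C^n\setminus\{0\};\C^2)$, nonzero almost everywhere, that equals $(f_0,0)$ near $\{t\le t_0\}$, equals $(f_1,0)$ near $\{t\ge t_0+\Lambda\}$, and satisfies
\[
U_w\le C_M\Lambda^{-1}Q(f_0,f_1)^{1/M}\quad\text{a.e.}
\]
The constant $C_M$ depends only on $M$.
\end{lemma}

\begin{proof}
Fix smooth functions $\psi,\chi:\R\to[0,1]$. We require that $\psi\in C_c^\infty((0,1))$ and $\psi=1$ on $[\frac14,\frac34]$, and that $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac34,\infty)$. With $g=f_1-f_0$ and $x=(t-t_0)/\Lambda$, set
\[
w=\bigl(f_0+\chi(x)g,\ \psi(x)^Mg\bigr).
\]
Since $|\bar\partial t|=1/(2|z|)$ and $\psi=1$ on the support of $\chi'$,
\[
|z|\,|\bar\partial w|\le C_M\Lambda^{-1}\psi^{M-1}|g| .
\]
If $x\notin[\frac14,\frac34]$, the first component of $w$ is $f_0$ or $f_1$. Otherwise the second component is $g$, and $|f_0|\le2|w|$. In all cases $|w|\ge\frac12\min(|f_0|,|f_1|)$ and $|w|\ge\psi^M|g|$. Taking a weighted geometric mean,
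\[
|w|\ge\tfrac12\min(|f_0|,|f_1|)^{1/M}\,\psi^{M-1}|g|^{1-1/M}.
\]
The lemma follows.
\end{proof}

\subsection{Raising the degree}

\begin{proposition}\label{p:raise}
For every $s>2$ there is $\theta=\theta(s)>1$ with the following property. For all sufficiently large integers $d$ there exist nonzero homogeneous polynomials $P_d$ and $P_d^+$ of degrees $d$ and $d+1$, an integer $T\ge1$, and a map $w\in C^\infty(\C^n\setminus\{0\};\C^2)$, nonzero almost everywhere, such that
\[
w=(P_d,0)\ \text{ near }\{t\le0\},\qquad w=(P_d^+,0)\ \text{ near }\{t\ge T\},\qquad\sum_kb_k(w)^s\le d^{-\theta}.
\]
\end{proposition}

\begin{proof}
Put $D=2n-2\ge2$. Since $s>2$, we can fix an integer $L\ge1$ and a number $\theta$ with
\begin{equation}\label{eq:L}
1<\theta<\frac{(s-1)DL}{DL+3}.
\end{equation}
Constants in this proof may depend on $n$, $s$ and $L$, but not on $d$. Set
\[
K=d^{1/(DL+3)},\qquad r_j=K^{-j},\qquad m=\lfloor d/L\rfloor ,
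\]
and write $d=m_1+\dots+m_L$ with $m_j\in\{m,m+1\}$.

\medskip
\emph{Step 1: A tree of polynomials.}
For $\zeta,\xi\in S$, let $\rho(\zeta,\xi)=(1-|\langle\zeta,\xi\rangle|^2)^{1/2}$. This is the operator norm distance between the orthogonal projections onto $\C\zeta$ and $\C\xi$, so it satisfies the triangle inequality. A $\rho$-ball of radius $r\le1$ has $\mu$-measure $r^D$.

For $1\le j\le L$, let $\mathcal N_j\subset S$ be a maximal set with mutual distances at least $r_j$. Every point of $S$ is within $r_j$ of $\mathcal N_j$. A \emph{chain} is a sequence $\xi=(\xi_1,\dots,\xi_L)$ with
\[
\xi_j\in\mathcal N_j\quad(1\le j\le L),\qquad\rho(\xi_j,\xi_{j+1})\le3r_j\quad(1\le j<L).
\]
By comparing measures, there are at most $CK^D$ choices for each entry once the preceding entries are given. So the number $T$ of chains is at most $CK^{DL}$.

Order each $\mathcal N_j$ arbitrarily, and number the chains lexicographically by $k(\xi)\in\{0,\dots,T-1\}$. The chains with given first $j-1$ entries receive consecutive numbers. Hence, if $\xi$ and $\xi'$ share their first $j-1$ entries, then for large $d$
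\begin{equation}\label{eq:time}
|k(\xi)-k(\xi')|\le CK^{D(L-j+1)}\le CK^{DL+2}r_j^2\le\tfrac12mr_j^2 .
\end{equation}
Here we used $D\ge2$ and $m\ge cK^{DL+3}$. The same two facts give $mr_j^2\ge2K$ for all $j\le L$ and large $d$.

To each chain we associate the homogeneous holomorphic polynomials
\[
G_\xi(z)=\prod_{j=1}^L\langle z,\xi_j\rangle^{m_j},\qquad
G_\xi^+(z)=e^{k(\xi)}\langle z,\xi_L\rangle\,G_\xi(z),
\]
of degrees $d$ and $d+1$. Let all the $\epsilon_\xi$ and $\epsilon_\xi^+$ be independent random variables, uniformly distributed on the unit circle. Define
\[
f_k=\sum_{k(\xi)<k}\epsilon_\xi^+G_\xi^++\sum_{k(\xi)\ge k}\epsilon_\xi G_\xi,\qquad0\le k\le T .
\]
Almost surely these polynomials are nonzero. The polynomial $P_d=f_0$ is homogeneous of degree $d$, and $P_d^+=f_T$ is homogeneous of degree $d+1$.

Fix an integer $M\ge2s(2n+1)$. On $k\le t\le k+1$, where $0\le k<T$, let $w$ be the map of Lemma~\ref{l:switch} that passes from $f_k$ to $f_{k+1}$ with $\Lambda=1$. Let $w=(f_0,0)$ for $t\le0$ and $w=(f_T,0)$ for $t\ge T$. Then $w$ is smooth.

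\medskip
\emph{Step 2: Each change is negligible outside a small ball.}
Fix $k$, let $\xi$ be the chain with $k(\xi)=k$, and let $z=e^{-t}\zeta$ with $k\le t\le k+1$. Then
\begin{equation}\label{eq:diff}
|f_{k+1}(z)-f_k(z)|\le|G_\xi(z)|+|G_\xi^+(z)|\le2|G_\xi(z)| .
\end{equation}
Put $g_k(\zeta)=1$ if $\rho(\zeta,\xi_L)\le2r_L$, and $g_k(\zeta)=e^{-K}$ otherwise. We claim that there is a chain $\xi'$, depending on $\zeta$, such that
\begin{equation}\label{eq:dom}
|G_\xi(z)|\le Cg_k(\zeta)\min\bigl(|G_{\xi'}(z)|,|G_{\xi'}^+(z)|\bigr),
\end{equation}
and the minimum is positive.

First note that any chain $\xi'$ with $\rho(\zeta,\xi'_L)\le2r_L$ satisfies $|\langle\zeta,\xi_L'\rangle|\ge\frac12$. Therefore
\begin{equation}\label{eq:plus}
\min\bigl(|G_{\xi'}(z)|,|G^+_{\xi'}(z)|\bigr)\ge\frac1{2e}\,e^{-|k(\xi')-k|}\,|G_{\xi'}(z)| .
\end{equation}
If $\rho(\zeta,\xi_j)\le2r_j$ for every $j$, we take $\xi'=\xi$, and \eqref{eq:dom} follows from \eqref{eq:plus}.

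Otherwise let $j$ be the first index with $\rho(\zeta,\xi_j)>2r_j$. Put $\xi_i'=\xi_i$ for $i<j$. For $i\ge j$, choose $\xi_i'\in\mathcal N_i$ with $\rho(\zeta,\xi_i')\le r_i$. Then $\rho(\zeta,\xi'_i)\le2r_i$ for every $i$, and the triangle inequality shows that $\xi'$ is a chain. For large $d$,
\[
\frac{|G_\xi(z)|}{|G_{\xi'}(z)|}\le(1-4r_j^2)^{m/2}\prod_{i\ge j}(1-r_i^2)^{-(m+1)/2}\le e^{-2mr_j^2}\,e^{mr_j^2}=e^{-mr_j^2}.
\]
Combining this with \eqref{eq:time} and \eqref{eq:plus}, we get \eqref{eq:dom} with the factor $e^{-mr_j^2/2}\le e^{-K}\le g_k(\zeta)$. In both cases $\rho(\zeta,\xi_i')\le2r_i<1$ for all $i$, so the minimum is positive.

\medskip
\emph{Step 3: Averaging over the phases.}
For $0<\tau\le\frac12$ and $a,b\in\C$ with $b\ne0$,
\[
\frac1{2\pi}\int_0^{2\pi}|a+e^{ix}b|^{-\tau}\,dx\le C|b|^{-\tau},
\]
because $|a+e^{ix}b|\ge|b|\,|\sin(x-x_0)|$ for a suitable $x_0$. Each of $f_k$ and $f_{k+1}$ contains one of $G_{\xi'}$, $G_{\xi'}^+$, with a phase independent of its other terms. We integrate over that phase first, and use \eqref{eq:diff} and \eqref{eq:dom}. This gives
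\[
\mathbb E\,Q(f_k,f_{k+1})(z)^\tau\le Cg_k(\zeta)^\tau .
\]
For $p=2n\pm1$, take $\tau=ps/M\le\frac12$. By Lemma~\ref{l:switch},
\[
\bigl(\mathbb E\,U_w(z)^{ps}\bigr)^{1/s}\le Cg_k(\zeta)^{p/M}.
\]
Minkowski's inequality now yields
\[
\bigl(\mathbb E\,b_k(w)^s\bigr)^{1/s}\le C\bigl((2r_L)^D+e^{-K/M}\bigr)\le CK^{-DL}.
\]
Summing over $0\le k<T$, we obtain
\[
\mathbb E\sum_kb_k(w)^s\le CK^{-(s-1)DL}=Cd^{-(s-1)DL/(DL+3)} .
\]
By \eqref{eq:L} this is at most $d^{-\theta}$ for large $d$. So some choice of the phases has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}

\begin{proof}
\emph{Step 1: The blocks.}
Let $s_i=2+1/i$. Choose integers $d_1<d_2<\cdots$ such that Proposition~\ref{p:raise} applies with $s=s_i$ for all $d\ge d_i$, and $\sum_{d\ge d_i}d^{-\theta(s_i)}\le2^{-i}$. For $d_i\le d<d_{i+1}$, let $w_d$, $P_d$ and $P_d^+$ be given by that proposition with $s=s_i$.

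The polynomials $P_d^+$ and $P_{d+1}$ are homogeneous of the same degree, so $Q=Q(P_d^+,P_{d+1})$ depends only on $\zeta$. Small negative powers of the modulus of a nonzero polynomial are locally integrable. Hence $Q^{(2n+1)/M}\in L^1(S)$ for some large $M=M(d)$. Continue $w_d$ by the map of Lemma~\ref{l:switch} that passes from $P_d^+$ to $P_{d+1}$ over a $t$-interval of integer length $\Lambda$. The new terms $b_k$ have sum at most $C(d)\Lambda^{2-2n}$. We choose $\Lambda$ so that this is at most $2^{-d}$.

We keep the name $w_d$ for the resulting map. For some integer $T_d$,
\[
w_d=(P_d,0)\ \text{ near }\{t\le0\},\qquad w_d=(P_{d+1},0)\ \text{ near }\{t\ge T_d\}.
\]
All the $b_k(w_d)$ are at most $1$, and $s_i\downarrow2$. Therefore
\begin{equation}\label{eq:sum}
\sum_{d\ge d_1}\sum_kb_k(w_d)^s<\infty\qquad\text{for every }s>2 .
\end{equation}

\medskip
\emph{Step 2: Gluing.}
There are constants $B_d$ such that, for real multi-indices $I$,
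\[
|\partial^Iw_d(z)|\le B_d|z|^{d-|I|}\qquad\text{for }0<|z|\le1,\ |I|\le d .
\]
Put $c_{d_1}=1$. Inductively, choose an integer $t_d\ge0$ with $B_dc_d\le e^{t_d}$, and with $t_d\ge t_{d-1}+T_{d-1}$ if $d>d_1$. Then put $c_{d+1}=c_de^{t_d}$. Define $u=(P_{d_1},0)$ for $t\le t_{d_1}$, and
\[
u(z)=c_de^{-dt_d}\,w_d(e^{t_d}z)\qquad\text{for }t_d\le t\le t_{d+1}.
\]
By homogeneity, the last expression equals $(c_dP_d,0)$ near $t=t_d$ and $(c_{d+1}P_{d+1},0)$ near $t=t_{d+1}$. So $u$ is smooth on $\C^n\setminus\{0\}$ and nonzero almost everywhere.

For $t_d\le t\le t_{d+1}$ and $|I|\le d$,
\[
|\partial^Iu(z)|\le B_dc_d|z|^{d-|I|}\le|z|^{d-1-|I|}.
\]
Thus every derivative of $u$ tends to zero at the origin faster than any power of $|z|$. Setting $u(0)=0$ gives a smooth map whose derivatives all vanish at the origin.

\medskip
\emph{Step 3: The Lorentz norm.}
Let $V=|\bar\partial u|/|u|$, which vanishes for $|z|\ge1$. The $t_d$ are integers and $U_w$ is compatible with dilations. So \eqref{eq:sum} gives $(b_k(u))\in\ell^s$ for every $s>2$.

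If $V>e^j$ at a point of $A_k$, then $U_u>e^{j-k-1}$ there. Apply Chebyshev's inequality, with exponent $2n+1$ if $j\ge k$ and with exponent $2n-1$ if $j<k$. For the numbers \eqref{eq:yj} we obtain
\[
y_j\le C\sum_ke^{-|j-k|}\,b_k(u).
\]
Hence $(y_j)\in\ell^s$ for every $s>2$. That is, $V\in L^{2n,q}(\C^n)$ for every $q>4n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:class}]
If $q\le4n$, apply Theorem~\ref{t:main}. If $q>4n$ and $N\ge2$, append $N-2$ zero components to the map of Theorem~\ref{t:counter}. Finally, let $N=1$ and $V\in L^{2n,\infty}_{\loc}$. Then $V\in L^2_{\loc}$, and
\[
\int_k^{k+1}\!\!\int_SU\,d\mu\,dt\le Ce^{(2n-1)k}\int_{A_k}V\,dz\le C
\]
for large $k$. So Theorem~\ref{t:dyadic}(b) applies.
\end{proof}

For $\kappa>0$, the map of Theorem~\ref{t:counter} has $a_k\le C_\kappa b_k(u)$. So when $n,N\ge2$, the condition $\sum a_k^2<\infty$ in Theorem~\ref{t:dyadic} cannot be replaced by $\sum a_k^s<\infty$ for any $s>2$. We have not determined whether it would suffice for the left side of \eqref{eq:weak} to be finite.

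\appendix

\section{An inequality for closed curves}\label{s:app}

The following is a quadratic form of the isoholonomic inequality of H\"ornedal and S\"onnerborn \cite{HS}, which bounds the length of a closed curve in projective space in terms of its geometric phase. We include a proof by Fourier series.

\begin{lemma}\label{l:iso}
Let $h\in W^{1,2}(\R/2\pi\Z;\C^{N+1})$ satisfy $|h|=1$. Put $a=\im\langle h',h\rangle$ and
\[
\nu=\frac1{2\pi}\int_0^{2\pi}a\,d\theta,\qquad\sigma^2=\frac1{2\pi}\int_0^{2\pi}|h'-iah|^2\,d\theta .
\]
Then $\sigma^2\ge\frac14-\dist(\nu,\Z+\frac12)^2$.
\end{lemma}

\begin{proof}
The map
\[
g(\theta)=h(\theta)\exp\Bigl(-i\int_0^\theta(a-\nu)\Bigr)
\]
is periodic. It satisfies $|g|=1$, $\im\langle g',g\rangle=\nu$ and $|g'-i\nu g|=|h'-iah|$. Let $p_j=|\hat g(j)|^2$. By Parseval's identity,
\[
\sum_jp_j=1,\qquad\sum_jjp_j=\nu,\qquad\sum_j(j-\nu)^2p_j=\sigma^2 .
\]
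Let $x$ be a point of $\Z+\frac12$ nearest to $\nu$. Since $|j-x|\ge\frac12$ for every integer $j$,
\[
\frac14\le\sum_j(j-x)^2p_j=\sigma^2+(\nu-x)^2 .\qedhere
\]
\end{proof}

\end{document}
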